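\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examps}[thm]{Examples}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bB}{{\mathbb B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\uM}{{\mathbf M}}
\newcommand{\uN}{{\mathbf N}}
\newcommand{\ve}{\varepsilon}

\DeclareMathOperator{\Aut}{Aut}
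\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Selfless Reduced $C^{*}$-algebras Arising from Group Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the class of countable $C^*$-selfless groups is closed under extensions, and in particular under direct products, without any exactness assumption. More generally, a countable $C^*$-simple group $G$ is $C^*$-selfless as soon as some $C^*$-selfless subgroup contains a nontrivial subnormal subgroup of $G$. We deduce this from a comparison theorem for twisted reduced crossed products by arbitrary countable groups.
\end{abstract}

\maketitle

\section{Introduction}

A simple $C^*$-algebra has strict comparison, in the sense of Blackadar \cite{Bla88}, when the values of its traces suffice to decide that one positive element is Cuntz subequivalent to another. For reduced group $C^*$-algebras, this property was long out of reach even in the case of $\bF_2$. The breakthrough of Amrutam, Gao, Kunnawalkam Elayavalli, and Patchell \cite{AGKP25} came from verifying a condition due to Robert \cite{Rob25}.

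That condition is \emph{selflessness}. A $C^*$-probability space $(A,\tau)$ with $A\neq\bC$ is selfless if the diagonal embedding of $A$ into some norm ultrapower extends to a state-preserving embedding of the reduced free product $(A,\tau)*(A,\tau)$. When $\tau$ is a trace, a selfless algebra is simple and monotracial, and it has strict comparison and stable rank one \cite{Rob25}. Robert \cite{Rob26} has since shown that the first three of these properties characterize selflessness among infinite-dimensional algebras.

A discrete group is \emph{$C^*$-selfless} if its reduced $C^*$-algebra is selfless for the canonical trace. Large families of such groups are now known \cite{Ari26, Ozw25, Vig26}. They are all $C^*$-simple, and it is an open problem whether every nontrivial $C^*$-simple group is $C^*$-selfless; see \cite[Problem~XCI]{STW25} and \cite{Ozw25}. Since $C^*$-simplicity is closed under extensions \cite{BKKO17}, a basic test is whether $C^*$-selflessness is closed under extensions as well. To our knowledge, this has remained open even for direct products. Ozawa \cite[Theorem~2]{Ozw25} treated products of two exact groups, and Gao, Junge, Kunnawalkam Elayavalli, Patchell, and Robert \cite[Corollary~7.9]{GJEPR26} reduced the requirement to the exactness of one factor.

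The reduced $C^*$-algebra of an extension is a twisted crossed product by the quotient group. For crossed products, our starting point is the following theorem of Ohshima.

\begin{thm}\textup{\cite{Ohs26}}\label{thm:ohshima}
Suppose that an infinite countable group $\Gamma$ has a topologically free extreme boundary and acts almost periodically on a unital, separable $C^*$-algebra $A$. If $A\rtimes_r\Gamma$ is simple and monotracial, then it is selfless.
\end{thm}

The key idea of its proof is to start from semicircular elements that are free only with amalgamation over a subalgebra, and to remove the amalgamation by Dixmier averaging in the crossed product. The boundary and the almost periodicity are needed only to produce these elements. Neither is available for a general extension, where the quotient and its action are arbitrary.

We show that suitable elements exist for every group and every action, up to a defect of trace zero that lies in the ultrapower of the coefficient algebra. This leads to our main result.

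\begin{thm}\label{thm:groups}
Let $G$ be a countable $C^*$-simple group. Suppose that some $C^*$-selfless subgroup of $G$ contains a nontrivial subnormal subgroup of $G$. Then $G$ is $C^*$-selfless.
\end{thm}

\begin{cor}\label{cor:extension}
Let all groups below be countable.
\begin{enumerate}
\item If $1\to N\to G\to\Gamma\to1$ is exact, $N$ is $C^*$-selfless, and $\Gamma$ is $C^*$-simple, then $G$ is $C^*$-selfless. In particular, $C^*$-selflessness is closed under extensions and finite direct products.
\item If $G_1$ and $G_2$ are nontrivial $C^*$-simple groups and one of them contains a $C^*$-selfless subgroup, such as $\bF_2$, then $G_1\times G_2$ is $C^*$-selfless.
\end{enumerate}
\end{cor}

The corresponding statement for crossed products reads as follows.

\begin{thm}\label{thm:crossed}
Let $(\alpha,\sigma)$ be a twisted action of a countable group $\Gamma$ on a unital, separable, infinite-dimensional, monotracial $C^*$-algebra $A$. Suppose that $A\rtimes_{\alpha,\sigma,r}\Gamma$ is simple and monotracial. If $A\rtimes_{\alpha,\sigma,r}\Gamma_0$ is selfless with respect to its canonical trace for some subgroup $\Gamma_0\le\Gamma$, then $A\rtimes_{\alpha,\sigma,r}\Gamma$ is selfless. In particular, the conclusion holds whenever $A$ is selfless.
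\end{thm}

For example, every countable group lying between a countable $C^*$-selfless group and its automorphism group is $C^*$-selfless. This and other applications appear in Section~4.

Several related results are known. Bell \cite{Bel26} studied selflessness for finite-index inclusions. Flores, Klisse, \'O Cobhthaigh, and Pagliero \cite{FKCP26} obtained pureness and stable rank one for certain group extensions. Crossed products by groups with Ozawa's property PHP are treated in \cite{GJEPR26} for approximately inner actions, and by Toyota \cite{Toy26} for a class of almost periodic actions.

Our theorems impose no exactness, boundary, or PHP condition on the acting group. They do need an infinite-dimensional coefficient algebra, and they do not decide whether every nontrivial $C^*$-simple group is $C^*$-selfless.

\vspace{\baselineskip}

\noindent\textbf{Outline of the proof.}

Write $B=A\rtimes_{\alpha,\sigma,r}\Gamma$ and $\cM=\pi_\tau(A)''$. Popa's theorem \cite{Pop14} gives unitaries in the tracial ultrapower of $\cM$ that are free from $B$ with amalgamation over the relative commutant of $\cM$. We lift them to $A^{\cU}$ and cut by a positive contraction $h\in A^{\cU}\cap B'$ of trace one, in the manner of \cite{KR14, MS12}.

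Since $\Gamma$ may fail to be exact, we can only rely on the cut-down to preserve norm estimates for matrices with entries in a single Fourier degree. The main new step is to build, from such estimates alone, an element $x=l+r^*$ that behaves like a circular element. Non-amenability lets us divide the edges of a Cayley multigraph among their endpoints so that each vertex receives a small fraction of its edges. We attach to the edges free partial isometries of small trace, any few of which have almost orthogonal ranges. Ohshima's averaging then gives
\[
l^*yl\approx\tau(y),\qquad r^*yr\approx\tau(y)
\]
on the support of $h$, for $y$ in a prescribed finite subset of $B$. Amenable groups are easier and are treated in the appendix.

It follows that $B$ has strict comparison up to the defect $1-h$. The defect belongs to $A^{\cU}$, where the hypothesis applies, and Robert's theorem \cite{Rob26} completes the proof.

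The splitting $x=l+r^*$ by projections comes from \cite{HP93, Ozw25}, and the division of edges is the Littlewood decomposition of \cite{Var74, Wys88}. Thinning edges by small projections is a noncommutative analogue of the percolation in \cite{GL09}. We also recall a pairing of sparse patterns with almost orthogonal coefficients of small rank from recent work of OpenAI on Dixmier's unitarizability problem. We have not been able to consult that work and use no result from it.

\vspace{\baselineskip}

\noindent\textbf{Notation.}

\begin{itemize}
\item We fix a free ultrafilter $\cU$ on $\bN$. The norm ultrapower of a $C^*$-algebra $A$ is $A^{\cU}$. Tracial ultrapowers of von Neumann algebras are written in boldface.
\item The letter $\tau$ stands for a tracial state, its limit on an ultrapower, and its unnormalized extensions to matrices. We put $d_\tau(a)=\lim_k\tau(a^{1/k})$ for positive $a$.
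\item The symbol $\precsim$ denotes Cuntz subequivalence.
\item For a subalgebra $\cP$ of a tracial von Neumann algebra, $E_{\cP}$ is the trace-preserving conditional expectation onto $\cP$.
\item A group $\Gamma$ acts on $\ell^\infty(\Gamma)$ by $(g\cdot f)(\gamma)=f(g^{-1}\gamma)$.
\end{itemize}

\vspace{\baselineskip}

\noindent\textbf{AI statement}:
This paper was written by an AI system and has not been independently verified.

\section{Preliminaries}

\subsection{Strict comparison}

We use a relative form of strict comparison.

\begin{defn}
Let $A\subset B$ be a unital inclusion of $C^*$-algebras, and let $\tau$ be a tracial state on $A$. We say that $A$ \emph{has strict comparison in $B$} if, for every $n$ and all $a,b\in M_n(A)_+$ with $d_\tau(a)<d_\tau(b)$, we have $a\precsim b$ in $M_n(B)$.
\end{defn}

For $B=A$, this is the usual strict comparison with respect to $\tau$.

\begin{thm}\textup{\cite[Theorem~3.1]{Rob25}, \cite[Theorem~1.1]{Rob26}}\label{thm:robert}
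A tracial $C^*$-probability space $(A,\tau)$ is selfless if and only if $A$ is infinite-dimensional, simple, and monotracial, and has strict comparison with respect to $\tau$.
\end{thm}

\begin{lem}\label{lem:null}
Suppose that $A$ has strict comparison in $B$. Let $d\in M_n(A^{\cU})$ and $c\in A^{\cU}$ be positive elements with $\tau(d)=0<\tau(c)$. Then $d\precsim c$ in matrices over $B^{\cU}$.
\end{lem}

\begin{proof}
After rescaling, we may represent $d$ and $c$ by sequences of positive contractions $d_k$ and $c_k$. Put $\gamma=\tau(c)/2$ and fix $\ve>0$. Along $\cU$, we have
\[
d_\tau((d_k-\ve)_+)\le\ve^{-1}\tau(d_k)\to0,\qquad
d_\tau((c_k-\gamma)_+)\ge\tau(c_k)-\gamma\to\gamma.
\]
So for $\cU$-almost every $k$ there is a row $t_k$ over $B$ with $\|t_k^*(c_k-\gamma)_+t_k-d_k\|<2\ve$. Let $f(s)=((s-\gamma)_+/s)^{1/2}$, with $f(0)=0$, and set $y_k=f(c_k)t_k$. Then
\[
y_k^*c_ky_k=t_k^*(c_k-\gamma)_+t_k,\qquad
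\gamma\,y_k^*y_k\le t_k^*(c_k-\gamma)_+t_k.
\]
Thus $(y_k)_k$ is bounded and defines a row $y$ over $B^{\cU}$ with $\|y^*cy-d\|\le2\ve$.
\end{proof}

\subsection{Twisted crossed products}

The reduced crossed product $B=A\rtimes_{\alpha,\sigma,r}\Gamma$ of a twisted action on a unital $C^*$-algebra is generated by $A$ and unitaries $\lambda_g$ satisfying
\[
\lambda_e=1,\qquad \lambda_ga\lambda_g^*=\alpha_g(a),\qquad \lambda_g\lambda_{g'}=\sigma(g,g')\lambda_{gg'},
\]
where $\sigma(g,g')$ is a unitary in $A$. It carries a faithful conditional expectation $E_A$ onto $A$ that vanishes on $A\lambda_g$ for $g\ne e$. If $\Gamma$ is amenable, then the full and reduced twisted crossed products coincide \cite{PR89}. For a normal subgroup $N$ of a group $G$, the algebra $C^*_r(G)$ is a twisted reduced crossed product of $C^*_r(N)$ by $G/N$ \cite{Bed91}.

\begin{thm}\textup{\cite[Theorems~1.3 and~1.4]{BKKO17}}\label{thm:bkko}
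The reduced $C^*$-algebra of a $C^*$-simple group is monotracial. If $N$ is normal in $G$, then $G$ is $C^*$-simple if and only if both $N$ and its centralizer in $G$ are $C^*$-simple. Moreover, $C^*$-simplicity is closed under extensions.
\end{thm}

If $B$ is unital, simple, and monotracial, then it has the Dixmier property \cite{HZ84}. Applying this repeatedly, for every finite $F\subset B$ and $\ve>0$ we obtain unitaries $u_1,\dots,u_m\in B$ such that
\begin{equation}\label{eq:dixmier}
\Bigl\|\frac1m\sum_{i=1}^m u_i^*yu_i-\tau(y)\Bigr\|\le\ve\qquad(y\in F).
\end{equation}

\subsection{Free independence in tracial ultrapowers}

We need the following case of the main theorem of \cite{Pop14}. Its hypothesis is Popa's condition $\cM\nprec_{\cN}\cM'\cap\cN$.

\begin{thm}\textup{\cite{Pop14}}\label{thm:popa}
Let $\cM\subset\cN$ be $\mathrm{II}_1$ factors with separable preduals, with tracial ultrapowers $\uM\subset\uN$, and put $\cP=\cM'\cap\cN$. Suppose that there are unitaries $v_k\in\cM$ such that $\|E_{\cP}(yv_ky')\|_2\to0$ for all $y,y'\in\cN$. Then there is a Haar unitary $\omega\in\uM$ such that $E_{\cP}$ vanishes on every alternating product of nonzero powers of $\omega$ and elements of $\cN\cap\ker E_{\cP}$.
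\end{thm}

\subsection{Non-amenable groups}

The next lemma is the only place where non-amenability is used. It is a form of the Littlewood decomposition of \cite{Var74, Wys88}.

\begin{lem}\label{lem:orient}
Let $\Gamma$ be a non-amenable group and let $\theta>0$. Then there are integers $n,K\ge1$ with $K\le\theta n$, elements $s_1,\dots,s_n\in\Gamma$, and projections $e_t,f_t\in\ell^\infty(\Gamma)$ such that
\[
e_t+s_t\cdot f_t=1\quad(1\le t\le n),\qquad \sum_te_t\le K,\qquad\sum_tf_t\le K.
\]
\end{lem}

\begin{proof}
In this proof, $\lambda$ is the left regular representation on $\ell^2(\Gamma)$. By Kesten's criterion, there is a finite symmetric set $S\subset\Gamma$ with $\|\sum_{s\in S}\lambda_s\|=\rho|S|$ and $\rho<1$. Let $s_1,\dots,s_n$ list the $n=|S|^k$ products of $k$ elements of $S$, with repetitions, and put $K=\lceil\rho^kn\rceil$. Then $\|\sum_t\lambda_{s_t}\|\le K$, and $K\le\theta n$ if $k$ is large.

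Consider the bipartite multigraph on two copies of $\Gamma$ with an edge $(\gamma,t)$ from $\gamma$ on the left to $s_t\gamma$ on the right, for each $\gamma$ and $t$. A finite set of edges with left endpoints $V$ and right endpoints $V'$ has at most
\[
\Bigl\langle\sum_t\lambda_{s_t}1_V,1_{V'}\Bigr\rangle\le K(|V||V'|)^{1/2}\le K(|V|+|V'|)
\]
elements. By Hall's marriage theorem, we can therefore assign every edge to one of its two endpoints so that no vertex receives more than $K$ edges. Let $f_t(\gamma)=1$ exactly when $(\gamma,t)$ is assigned to its left endpoint. Let $e_t(s_t\gamma)=1$ exactly when it is assigned to its right endpoint.
\end{proof}

\section{Main Result}

Until the end of the proof of Theorem~\ref{thm:relative}, we make the following assumptions. The group $\Gamma$ is countable. The $C^*$-algebra $A$ is unital, separable, infinite-dimensional, and monotracial. The crossed product
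\[
B=A\rtimes_{\alpha,\sigma,r}\Gamma
\]
is simple and has a unique tracial state $\tau$.

Then $\tau=\tau\circ E_A$ is faithful, and we let $B$ act on $\cH=L^2(B,\tau)$. The algebras $\cM=A''$ and $\cN=B''$ are $\mathrm{II}_1$ factors. We write $\uM\subset\uN$ for their tracial ultrapowers and put $\cP=\cM'\cap\cN$. We also write $\alpha_g$ for $\Ad\lambda_g$ on $\uM$ and on $A^{\cU}$.

\begin{lem}\label{lem:free}
There are unitaries $\omega_1,\omega_2,\ldots\in\uM$, a von Neumann subalgebra $\widetilde\cN\subset\uN$ containing $\cN$ and every $\omega_j$, and mutually orthogonal projections $\Pi_j$ on $L^2(\widetilde\cN)$ commuting with $\cP$, such that
\begin{equation}\label{eq:fock}
\Pi_jy\Pi_k=\delta_{j,k}E_{\cP}(y)\Pi_j\quad(y\in\cN),\qquad
(1-\Pi_j)\omega_j(1-\Pi_j)=0.
\end{equation}
\end{lem}

\begin{proof}
For $y\in\cN$, the element $E_{\cP}(y)$ belongs to the weakly closed convex hull of the conjugates of $y$ by unitaries of $\cM$. Hence $E_{\cP}(\cM\lambda_g)\subset\cP\cap\cM\lambda_g$, and $E_{\cP}=\tau$ on $\cM$. If $z,z'\in\cP\cap\cM\lambda_g$, then $z^*z'\in\cP\cap\cM=\bC$. So $\cP\cap\cM\lambda_g$ has dimension at most one.

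Choose unitaries $v_k\in\cM$ tending weakly to zero. If $y\in\cM\lambda_g$ and $y'\in\cM\lambda_{g'}$, then $E_{\cP}(yv_ky')$ tends weakly to zero inside $\cP\cap\cM\lambda_{gg'}$, and therefore in norm. By linearity and density, the hypothesis of Theorem~\ref{thm:popa} holds. Let $\omega$ be the unitary that it provides.

Since $\omega$ commutes with $\cP$, the algebras $\cN_j=\omega^j\cN\omega^{-j}$, $j\ge0$, contain $\cP$. They are free with amalgamation over $\cP$, by the choice of $\omega$. Let $\widetilde\cN$ be the von Neumann algebra they generate. Fix a unitary $v\in\cM$ of trace zero, and set $\omega_j=\omega^jv\omega^{-j}$ for $j\ge1$. Then $\omega_j\in\uM\cap\cN_j$ and $E_{\cP}(\omega_j)=0$.

The space $L^2(\widetilde\cN)$ is the orthogonal sum of $L^2(\cP)$ and the closed spans of the reduced words with a given sequence of indices. Let $\Pi_j$ project onto the closed span of the reduced words whose leftmost letter lies in $\cN_j\cap\ker E_{\cP}$. These projections are mutually orthogonal and commute with $\cP$. An element of $\cN_j\cap\ker E_{\cP}$ maps the range of $1-\Pi_j$ into the range of $\Pi_j$. Applying this to $y-E_{\cP}(y)\in\cN_0$ and to $\omega_j\in\cN_j$ gives \eqref{eq:fock}.
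\end{proof}

We fix such unitaries from now on. Cutting them by a small projection gives partial isometries with two complementary properties: a few of them have almost orthogonal ranges, while many of them cover the identity evenly.

\begin{lem}\label{lem:frame}
Let $p\in\cM$ be a projection of trace $\beta>0$, and put $w_j=\omega_jp$.
\begin{enumerate}
\item If $I$ is a finite set of indices with $|I|\beta\le1$ and $y\in\cN$, then
\[
\bigl\|\bigl[w_j^*yw_k-\delta_{j,k}E_{\cP}(y)p\bigr]_{j,k\in I}\bigr\|\le4(|I|\beta)^{1/2}\|y\|.
\]
\item Let $n\beta\ge1$, and let $(j_t)_{t=1}^n$ and $(k_t)_{t=1}^n$ be injective sequences of indices that are either equal or have disjoint ranges. Put $\delta=1$ in the first case and $\delta=0$ in the second. Then
\[
\Bigl\|\frac1{n\beta}\sum_tw_{j_t}w_{k_t}^*-\delta\Bigr\|\le4(n\beta)^{-1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
On $L^2(\widetilde\cN)$, write $w_j=w_j'+w_j''$ with $w_j'=\Pi_jw_j$. By \eqref{eq:fock}, we have $(1-\Pi_j)\omega_j=(1-\Pi_j)\omega_j\Pi_j$. Together with $E_{\cP}(p)=\beta$, this yields
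\begin{equation}\label{eq:annihilation}
w_j''(w_k'')^*=(1-\Pi_j)\omega_j\Pi_jp\Pi_k\omega_k^*(1-\Pi_k)=\delta_{j,k}\beta(1-\Pi_j).
\end{equation}
For a finite set $I$, let $W=W'+W''$ be the corresponding decomposition of the row $(w_j)_{j\in I}$. The entries of $W'$ are contractions with orthogonal ranges, so $\|W'\|\le1$. By \eqref{eq:annihilation}, $\|W''\|^2\le|I|\beta$.

(1) The algebra $\cP$ commutes with $p$, $\omega_j$, and $\Pi_j$. So \eqref{eq:fock} shows that $(W')^*yW'$ is diagonal, with entries $E_{\cP}(y)(p-(w_j'')^*w_j'')$. Since $\|w_j''\|^2\le\beta$, the norm in question is at most
\[
\bigl(\beta+2(|I|\beta)^{1/2}+|I|\beta\bigr)\|y\|\le4(|I|\beta)^{1/2}\|y\|.
\]

(2) Let $W$ and $\widetilde W$ be the rows $(w_{j_t})_t$ and $(w_{k_t})_t$. Then
\[
\|W\widetilde W^*-W''(\widetilde W'')^*\|\le1+2(n\beta)^{1/2},
\qquad
W''(\widetilde W'')^*=\delta\beta\Bigl(n-\sum_t\Pi_{j_t}\Bigr).
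\]
Hence $\|W\widetilde W^*-\delta n\beta\|\le1+2(n\beta)^{1/2}+\beta\le4(n\beta)^{1/2}$.
\end{proof}

We now describe the representations in which these estimates will be used.

\begin{defn}
Let $D\subset\uM$ be a $C^*$-subalgebra that contains $A$ and is invariant under every $\alpha_g$. A \emph{graded representation over $D$} is a Hilbert space $\cK$ with unital representations of $D$, $B$, and $\ell^\infty(\Gamma)$, whose names we suppress, such that:
\begin{enumerate}
\item the representations of $D$ and $B$ agree on $A$;
\item $D$ commutes with $\ell^\infty(\Gamma)$;
\item $\lambda_gd\lambda_g^*=\alpha_g(d)$ and $\lambda_gf\lambda_g^*=g\cdot f$ for $d\in D$, $f\in\ell^\infty(\Gamma)$, and $g\in\Gamma$.
\end{enumerate}
\end{defn}

We do not assume that a graded representation is continuous on the reduced crossed product of $D$.

\begin{lem}\label{lem:cut}
Let $\cX\subset\uM$ be finite. Then there are a graded representation $\cK$ over an algebra $D\supset\cX$ and a positive contraction $h\in A^{\cU}\cap B'$ with $\tau(h)=1$ that have the following property. Suppose that $a,b\in B_+$, that $\kappa>0$, and that an operator $x$ in the $C^*$-algebra generated by $D$ and $B$ on $\cK$ satisfies
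\[
a^{1/2}x^*bxa^{1/2}\ge\kappa a.
\]
Then $ah\precsim b$ in $B^{\cU}$.
\end{lem}

\begin{proof}
By Kaplansky's density theorem, the natural equivariant map $q\colon A^{\cU}\to\uM$ is surjective. Choose a separable, invariant $C^*$-subalgebra $\widetilde D\subset A^{\cU}$ that contains $A$ and lifts of the elements of $\cX$. Put $D=q(\widetilde D)$ and $J=\widetilde D\cap\ker q$.

The closed span of $\bigcup_gJ\lambda_g$ is an ideal of the separable algebra $C^*(\widetilde D,B)\subset B^{\cU}$, and an approximate unit of $J$ is an approximate unit of this ideal. By \cite[Theorem~1]{Arv77}, its convex hull contains an approximate unit that is quasicentral in $C^*(\widetilde D,B)$. All members of this approximate unit are positive contractions in $A^{\cU}$ of trace zero. A diagonal argument now gives a positive contraction $k\in A^{\cU}$ of trace zero that commutes with $C^*(\widetilde D,B)$ and acts as a unit on $J$. Put $h=1-k$.

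Let $f\in\ell^\infty(\Gamma)$ act on $\cH=\bigoplus_\gamma\overline{A\lambda_\gamma}$ as the scalar $f(\gamma)$ on the summand indexed by $\gamma$. This representation commutes with $A$ and satisfies $\lambda_gf\lambda_g^*=g\cdot f$. Its diagonal image in $\bB(\cH)^{\cU}$ commutes with $A^{\cU}$.

Represent $\bB(\cH)^{\cU}$ faithfully, and let $\cK$ be the closure of the range of $h$. Since $h$ commutes with $\widetilde D$, $B$, and $\ell^\infty(\Gamma)$, all three algebras act on $\cK$. The ideal $J$ acts as zero there, because $Jh=0$. Thus $\cK$ is a graded representation over $D$.

Finally, let $a,b,\kappa,x$ be as in the statement, and lift $x$ to $\tilde x\in C^*(\widetilde D,B)$. Compressing the given inequality by $h^{1/2}$, we obtain
\[
\kappa\,ah\le h^{1/2}a^{1/2}\tilde x^*b\tilde xa^{1/2}h^{1/2}
\]
in $B^{\cU}$. Hence $ah\precsim b$.
\end{proof}

The next proposition is the heart of the paper.

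\begin{prop}\label{prop:circular}
Suppose that $\Gamma$ is non-amenable. Let $F\subset B$ be a finite set of contractions, and let $0<\ve<1$. Then there is a finite set $\cX\subset\uM$ with the following property. In every graded representation $\cK$ over an algebra $D\supset\cX$, there are $l,r\in\bB(\cK)$ such that $l+r^*$ lies in the algebra generated by $D$ and $B$, and
\[
\|l^*yl-\tau(y)\|\le20\ve,\qquad\|r^*yr-\tau(y)\|\le20\ve\qquad(y\in F).
\]
\end{prop}

\begin{proof}
We first choose the parameters. Take $u_1,\dots,u_m$ as in \eqref{eq:dixmier}. Approximate each of the elements $u_i^*yu_j$, $y\in F$, within $\ve/m$ by a finite sum $\sum_gc_g\lambda_g$ with $c_g\in A$. Let $L\ge1$ bound $\sum_g\|c_g\|$ for all these sums, and put
\[
\eta=\frac{\ve}{4mL}.
\]
Apply Lemma~\ref{lem:orient} with $\theta=\eta^4/2$, and set $\beta=\eta^2/(2K)$. Then
\begin{equation}\label{eq:parameters}
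2K\beta=\eta^2,\qquad n\beta\ge\eta^{-2}.
\end{equation}

Let $p\in\cM$ be a projection of trace $\beta$. Since $\cM$ is a factor, there are $d_t\in\cM$ with $d_t^*d_t=\alpha_{s_t}(p)$ and $d_td_t^*=p$. Choose $2mn$ distinct members of the family $(w_j)_j$ from Lemma~\ref{lem:frame}, and label them $w^{\pm}_{i,t}$ for $1\le i\le m$ and $1\le t\le n$. Let $\cX$ consist of $p$, the $d_t$, and the $w^\pm_{i,t}$.

Now let $\cK$ be a graded representation over $D\supset\cX$. On $\cK$, define
\[
v_t=d_t\lambda_{s_t},\qquad z_t^\pm=m^{-1/2}\sum_iu_iw^\pm_{i,t}.
\]
We have $v_t^*v_t=v_tv_t^*=p$, $z_t^\pm p=z_t^\pm$, and $v_tf_t=(1-e_t)v_t$. Set
\[
l=(n\beta)^{-1/2}\sum_tz_t^+e_tv_t(z_t^-)^*,\qquad
r=(n\beta)^{-1/2}\sum_tz_t^-f_tv_t^*(z_t^+)^*.
\]
Then
\[
l+r^*=(n\beta)^{-1/2}\sum_tz_t^+v_t(z_t^-)^*
\]
belongs to the algebra generated by $D$ and $B$. Interchanging the signs $+$ and $-$, the projections $e_t$ and $f_t$, and the operators $v_t$ and $v_t^*$ turns $l$ into $r$. It therefore suffices to estimate $l^*yl$.

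Consider the rows and the column
\[
W_i=(w^+_{i,t}e_t)_t,\qquad Z=(z_t^+e_t)_t=m^{-1/2}\sum_iu_iW_i,\qquad
V=(n\beta)^{-1/2}\bigl(v_t(z_t^-)^*\bigr)_t,
\]
so that $l=ZV$. Put $\Delta=\diag(pe_1,\dots,pe_n)$.

\smallskip
\noindent\emph{Step 1: estimates in a single degree.}
Let $g\in\Gamma$, and let $[Y_{t,t'}]$ be an $n\times n$ matrix with entries in $D\lambda_g$. We claim that
\begin{equation}\label{eq:sparse}
\bigl\|[e_tY_{t,t'}e_{t'}]\bigr\|_{\bB(\cK^n)}\le\max_{|I|,|I'|\le K}\bigl\|[Y_{t,t'}]_{t\in I,\,t'\in I'}\bigr\|,
\end{equation}
where the norms on the right are computed in matrices over $\uN$.

Indeed, write $Y_{t,t'}=X_{t,t'}\lambda_g$ with $X_{t,t'}\in D$. The left side of \eqref{eq:sparse} equals the norm of $[e_t(g\cdot e_{t'})X_{t,t'}]$. The projections $e_t$ and $g\cdot e_t$ generate a finite-dimensional subalgebra of $\ell^\infty(\Gamma)$, which commutes with $D$. On the range of one of its minimal projections, at most $K$ of the $e_t$ and at most $K$ of the $g\cdot e_{t'}$ equal one, and the others vanish. There the matrix reduces to a submatrix $[X_{t,t'}]_{t\in I,t'\in I'}$ with $|I|,|I'|\le K$. Since the representation of $D$ is completely contractive, \eqref{eq:sparse} follows.

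Let $y=c\lambda_g$ with $c\in A$, and let $|I|,|I'|\le K$. By Lemma~\ref{lem:frame}(1), applied to a set of at most $2K$ indices, and by \eqref{eq:parameters},
\begin{equation}\label{eq:gram}
\bigl\|\bigl[(w^+_{i,t})^*yw^+_{j,t'}-\delta_{i,j}\delta_{t,t'}E_{\cP}(y)p\bigr]_{t\in I,\,t'\in I'}\bigr\|\le4\eta\|c\|.
\end{equation}
The subtracted term is the same for $(i,i)$ as for $(1,1)$. Applying \eqref{eq:sparse} to
\[
Y_{t,t'}=(w^+_{i,t})^*yw^+_{j,t'}-\delta_{i,j}(w^+_{1,t})^*yw^+_{1,t'}\in D\lambda_g,
\]
we therefore obtain
\begin{equation}\label{eq:degree}
\|W_i^*c\lambda_gW_j-\delta_{i,j}W_1^*c\lambda_gW_1\|\le8\eta\|c\|.
\end{equation}
Likewise, \eqref{eq:sparse} and \eqref{eq:gram} for $y=1$ give
\begin{equation}\label{eq:unit}
\|W_i^*W_i-\Delta\|\le4\eta,\qquad\text{and hence}\qquad\|W_i\|^2\le2.
\end{equation}

\smallskip
\noindent\emph{Step 2: Dixmier averaging.}
Let $y\in F$. By \eqref{eq:degree}, \eqref{eq:unit}, and the choice of $L$,
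\[
\|W_i^*u_i^*yu_jW_j-\delta_{i,j}W_1^*u_i^*yu_iW_1\|\le\frac{4\ve}m+8\eta L=\frac{6\ve}m.
\]
Summing over $i$ and $j$ and dividing by $m$, we get
\[
\Bigl\|Z^*yZ-W_1^*\Bigl(\frac1m\sum_iu_i^*yu_i\Bigr)W_1\Bigr\|\le6\ve.
\]
The algebra $B$ is represented on $\cK$, so \eqref{eq:dixmier} holds there. Using \eqref{eq:unit} again,
\begin{equation}\label{eq:row}
\|Z^*yZ-\tau(y)\Delta\|\le6\ve+2\ve+4\eta\le9\ve.
\end{equation}

\smallskip
\noindent\emph{Step 3: the column.}
We have
\[
V^*V=\frac1m\sum_{i,j}u_i\Bigl(\frac1{n\beta}\sum_tw^-_{i,t}(w^-_{j,t})^*\Bigr)u_j^*.
\]
The expression in parentheses belongs to $D$. By Lemma~\ref{lem:frame}(2) and \eqref{eq:parameters}, it is within $4\eta$ of $\delta_{i,j}$. Hence $\|V^*V-1\|\le4m\eta\le\ve$, and $\|V\|^2\le2$.

Let $Z^-$ be the row $(z_t^-f_t)_t$. Since $v_t^*e_tv_t=p(1-f_t)$,
\[
V^*\Delta V=V^*V-\frac1{n\beta}Z^-(Z^-)^*.
\]
The analogue of \eqref{eq:unit} for the rows $(w^-_{i,t}f_t)_t$ gives $\|Z^-\|^2\le2m$. So the last term has norm at most $2m\eta^2\le\ve$, and $\|V^*\Delta V-1\|\le2\ve$. Combining this with \eqref{eq:row}, we conclude that
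\[
\|l^*yl-\tau(y)\|\le\|V\|^2\,\|Z^*yZ-\tau(y)\Delta\|+\|V^*\Delta V-1\|\le20\ve.\qedhere
\]
\end{proof}

\begin{rem}
Step~2 is where we use the idea of \cite{Ohs26}. The partial isometries $w^\pm_{i,t}$ only see the $\cP$-valued expectation, and the unitaries $u_i$ turn it into the trace. Step~1 replaces exactness. The terms of $l$ lie in many different Fourier degrees, but the factorization $l=ZV$ removes the elements $\lambda_{s_t}$ from every norm estimate that is imported from $\uN$.
\end{rem}

The following elementary observation converts these relations into comparison.

\begin{lem}\label{lem:lower}
Let $a,a_0,b_0$ be positive operators on a Hilbert space, where $a_0$ and $b_0$ are contractions and $a_0a=a$. Suppose that $x=l+r^*$ with $r^*a_0r\le\theta_1$ and $l^*b_0l\ge\theta_2$, where $0\le\theta_1<\theta_2$. Then
\[
a^{1/2}x^*b_0xa^{1/2}\ge(\theta_2^{1/2}-\theta_1^{1/2})^2a.
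\]
\end{lem}

\begin{proof}
A vector $\xi$ in the range of $a^{1/2}$ satisfies $a_0^{1/2}\xi=\xi$. Hence
\[
\|b_0^{1/2}x\xi\|\ge\|b_0^{1/2}l\xi\|-\|r^*a_0^{1/2}\xi\|\ge(\theta_2^{1/2}-\theta_1^{1/2})\|\xi\|.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:defect}
Let $a,b\in M_n(B)_+$ satisfy $d_\tau(a)<d_\tau(b)$, and let $\ve>0$. Then there is a positive contraction $h\in A^{\cU}\cap B'$ with $\tau(h)=1$ such that $(a-\ve)_+(1_n\otimes h)\precsim b$ in $M_n(B^{\cU})$.
\end{cor}

\begin{proof}
The algebra $M_n(B)$ is a twisted crossed product of $M_n(A)$ that satisfies our standing assumptions. An element of $M_n(A)^{\cU}$ commuting with $M_n(B)$ has the form $1_n\otimes h$. So we may assume that $n=1$.

Put $a_1=(a-\ve)_+$, $a_0=\min(\ve^{-1}a,1)$, and $b_0=(b/\|b\|)^{1/k}$. Then $a_0a_1=a_1$ and $b_0\precsim b$. For large $k$, we have $\tau(a_0)\le d_\tau(a)<\tau(b_0)$.

We claim that there is a finite set $\cX\subset\uM$ with the following property. In every graded representation over an algebra $D\supset\cX$, there are $x\in C^*(D,B)$ and $\kappa>0$ such that
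\[
a_1^{1/2}x^*b_0xa_1^{1/2}\ge\kappa a_1.
\]
If $\Gamma$ is non-amenable, this follows from Proposition~\ref{prop:circular}, applied to $F=\{a_0,b_0\}$ with a sufficiently small tolerance, and Lemma~\ref{lem:lower}. If $\Gamma$ is amenable, it is Lemma~\ref{lem:amenable} in the appendix. Lemma~\ref{lem:cut} now provides $h$ with $a_1h\precsim b_0\precsim b$.
\end{proof}

\begin{thm}\label{thm:relative}
Let $B_1$ be a $C^*$-algebra containing $B$ unitally. If $A$ has strict comparison in $B_1$, then $B$ has strict comparison in $B_1$.
\end{thm}

\begin{proof}
Let $a,b\in M_n(B)_+$ satisfy $d_\tau(a)<d_\tau(b)$. Since $A$ is infinite-dimensional, it contains infinitely many mutually orthogonal nonzero positive elements. We can therefore choose a nonzero $c\in A_+$ with $d_\tau(a)+d_\tau(c)<d_\tau(b)$.

Let $0<\ve<\|c\|$. Corollary~\ref{cor:defect}, applied to $a\oplus c$ and $b\oplus0$, gives a positive contraction $h\in A^{\cU}\cap B'$ of trace one with
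\[
(a-\ve)_+(1_n\otimes h)\oplus(c-\ve)_+h\precsim b.
\]
We have $\tau(1-h)=0$ and $\tau((c-\ve)_+h)=\tau((c-\ve)_+)>0$. By Lemma~\ref{lem:null}, $1_n\otimes(1-h)\precsim(c-\ve)_+h$ in matrices over $B_1^{\cU}$. It follows that, in matrices over $B_1^{\cU}$,
\[
(a-\ve)_+\precsim(a-\ve)_+(1_n\otimes h)\oplus\bigl(1_n\otimes(1-h)\bigr)\precsim b.
\]
Passing to coordinates, we get $(a-\ve)_+\precsim b$ in $M_n(B_1)$. As $\ve$ is arbitrarily small, $a\precsim b$ in $M_n(B_1)$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:crossed}]
Put $B=A\rtimes_{\alpha,\sigma,r}\Gamma$. By Theorem~\ref{thm:robert}, the intermediate algebra $A\rtimes_{\alpha,\sigma,r}\Gamma_0$ has strict comparison. Hence $A$ has strict comparison in $B$. Theorem~\ref{thm:relative} with $B_1=B$ shows that $B$ has strict comparison, and so $B$ is selfless by Theorem~\ref{thm:robert}.
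\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Choose a chain
\[
\{e\}\ne N_0\trianglelefteq N_1\trianglelefteq\dots\trianglelefteq N_k=G
\]
such that $N_0$ lies in a $C^*$-selfless subgroup $H\le G$. By Theorem~\ref{thm:bkko} and downward induction, every $N_i$ is $C^*$-simple. Being nontrivial, it is also infinite. Thus every $C^*_r(N_i)$ is separable, simple, monotracial, and infinite-dimensional.

Since $C^*_r(H)$ has strict comparison, $C^*_r(N_0)$ has strict comparison in $C^*_r(G)$. Each $C^*_r(N_{i+1})$ is a twisted reduced crossed product of $C^*_r(N_i)$. Applying Theorem~\ref{thm:relative} $k$ times with $B_1=C^*_r(G)$, we see that $C^*_r(G)$ has strict comparison. It is therefore selfless by Theorem~\ref{thm:robert}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extension}]
(1) The group $N$ is nontrivial and $C^*$-simple. So $G$ is $C^*$-simple by Theorem~\ref{thm:bkko}, and Theorem~\ref{thm:groups} applies with the subgroup $N$.

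(2) Suppose that $H\le G_2$ is $C^*$-selfless. By (1), $G_1\times H$ is $C^*$-selfless. It contains the nontrivial normal subgroup $G_1$ of the $C^*$-simple group $G_1\times G_2$, so Theorem~\ref{thm:groups} applies.
\end{proof}

\section{Examples}

The examples below include groups as well as crossed products. In each of them, the quotient or acting group is allowed to be non-exact. Such groups exist; see \cite{Osa20}.

\begin{examps}
\begin{enumerate}
\item
Let $N$ be a countable $C^*$-selfless group. Its center is trivial, so we may regard it as a normal subgroup of $\Aut(N)$ with trivial centralizer. By Theorem~\ref{thm:bkko}, every countable group $G$ with $N\le G\le\Aut(N)$ is $C^*$-simple. Theorem~\ref{thm:groups} shows that $G$ is $C^*$-selfless.

For a concrete case, let $\Lambda$ be any countable group. It acts on the field $\Bbbk=\bQ(x_g:g\in\Lambda)$ by permuting the variables. The group $N=\operatorname{PSL}_3(\Bbbk)$ is linear, simple, and non-amenable, so it is $C^*$-selfless by \cite{Vig26}. No nontrivial element of $\Lambda$ acts on $N$ by an inner automorphism, because it changes the trace $(x_e+x_e^{-1}+1)^2-1$ of $\diag(x_e,x_e^{-1},1)$ in the adjoint representation. Hence
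\[
\operatorname{PSL}_3(\Bbbk)\rtimes\Lambda
\]
is $C^*$-selfless.

\item
Let $\Gamma$ be a countably infinite group, acting on the UHF algebra $A=\bigotimes_\Gamma M_2$ by the Bernoulli shift. The action is outer on $\pi_\tau(A)''$, so the reduced crossed product is simple and monotracial \cite{Bed93, Kis81}. Since $A$ is selfless \cite{Rob25}, Theorem~\ref{thm:crossed} shows that
\[
\Bigl(\bigotimes_\Gamma M_2\Bigr)\rtimes_r\Gamma
\]
is selfless.

\item
Let $\Gamma$ be a countable $C^*$-simple group, and let $A$ be a separable, tracial, selfless $C^*$-algebra. For every twisted action of $\Gamma$ on $A$, the reduced crossed product is simple and monotracial \cite{BK18}. It is therefore selfless. In particular, $A\otimes_{\min}C^*_r(\Gamma)$ is selfless.

\item
Let $A$ be unital, separable, simple, monotracial, and infinite-dimensional, with no assumption of comparison. Let a countable $C^*$-simple group $\Gamma$ act on $A$, and suppose that the restriction of the action to some copy of $\bF_2$ in $\Gamma$ is almost periodic. Both $A\rtimes_r\bF_2$ and $A\rtimes_r\Gamma$ are simple and monotracial \cite{BK18}, and the former is selfless by Theorem~\ref{thm:ohshima}. By Theorem~\ref{thm:crossed}, $A\rtimes_r\Gamma$ is selfless. Thus, for such coefficient algebras, a single almost periodic free subgroup can replace the hypotheses of Theorem~\ref{thm:ohshima} on the whole group.
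\end{enumerate}
\end{examps}

\section{Appendix}

Here we supply the amenable case of the claim in the proof of Corollary~\ref{cor:defect}. The standing assumptions and notation of Section~3 remain in force. In this case, all norm estimates pass from $\uN$ to a graded representation, and the averaging of \cite{Ohs26} can be applied directly.

\begin{lem}\label{lem:amenable}
Suppose that $\Gamma$ is amenable. Let $a_1,a_0,b_0\in B_+$, where $a_0$ and $b_0$ are contractions, $a_0a_1=a_1$, and $\tau(a_0)<\tau(b_0)$. Then there is a finite set $\cX\subset\uM$ with the following property. In every graded representation over an algebra $D\supset\cX$, there are $x\in C^*(D,B)$ and $\kappa>0$ such that $a_1^{1/2}x^*b_0xa_1^{1/2}\ge\kappa a_1$.
\end{lem}

\begin{proof}
Choose $\ve>0$ with $\tau(a_0)+\ve<\tau(b_0)-2\ve$, and take $u_1,\dots,u_m$ as in \eqref{eq:dixmier} for $F=\{a_0,b_0\}$. By repeating this list, we may assume that $m\ge1/\ve$. Label $m^2$ of the pairs $(\omega_j,\Pi_j)$ from Lemma~\ref{lem:free} as $(\omega_{i,j},\Pi_{i,j})$, and let $\cX$ consist of the $\omega_{i,j}$. On $L^2(\widetilde\cN)$, put
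\[
l=\frac1m\sum_{i,j}u_i\Pi_{i,j}\omega_{i,j}u_j^*,\qquad
r=\frac1m\sum_{i,j}u_j\omega_{i,j}^*(1-\Pi_{i,j})u_i^*.
\]
Then $x=l+r^*=\frac1m\sum_{i,j}u_i\omega_{i,j}u_j^*$ belongs to $\widetilde\cN$.

By \eqref{eq:fock}, we have
\[
\omega_{i,j}^*(1-\Pi_{i,j})=\Pi_{i,j}\omega_{i,j}^*(1-\Pi_{i,j}),\qquad
\omega_{i,j}^*\Pi_{i,j}\omega_{i,j}\ge1-\Pi_{i,j}.
\]
Using \eqref{eq:fock} once more, together with \eqref{eq:dixmier} and $\sum_i\Pi_{i,j}\le1$, we find
\begin{align*}
r^*a_0r&=\frac1{m^2}\sum_{i,j}u_iE_{\cP}(u_j^*a_0u_j)(1-\Pi_{i,j})u_i^*\le\tau(a_0)+\ve,\\
l^*b_0l&\ge\frac1{m^2}\sum_{i,j}u_jE_{\cP}(u_i^*b_0u_i)(1-\Pi_{i,j})u_j^*\ge\tau(b_0)-\ve-\frac1m.
\end{align*}
By Lemma~\ref{lem:lower}, there is $\kappa>0$ such that $a_1^{1/2}x^*b_0xa_1^{1/2}\ge\kappa a_1$ in $\uN$.

Now let $\cK$ be a graded representation over $D\supset\cX$. The faithful expectation $E_{\uM}$ vanishes on $D\lambda_g$ for $g\ne e$. Hence the $C^*$-subalgebra of $\uN$ generated by $D$ and $B$ is the reduced twisted crossed product of $D$ by $\Gamma$. Since $\Gamma$ is amenable, it is also the full one. The covariant pair on $\cK$ therefore defines a representation of this subalgebra, which extends the given representations of $D$ and $B$. The image of $x$ has the required property.
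\end{proof}

\end{document}
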